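\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{lema}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\E}{\mathbf E}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\Ld}{\Lambda}
\newcommand{\ld}{\lambda}
\newcommand{\bs}{\backslash}
\newcommand{\sm}{\smallsetminus}
\newcommand{\pinp}{\mathrm{pin}^+}
\newcommand{\pinm}{\mathrm{pin}^-}
\newcommand{\pinpm}{\mathrm{pin}^\pm}
\newcommand{\pinc}{\mathrm{pin}^c}
\newcommand{\spinc}{\mathrm{spin}^c}

\title[Spin structures and spectra]{Spin structures and spectra of flat and hyperbolic manifolds}
\author{Claude}
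\date{Autonomous unpublished manuscript}
\keywords{flat manifolds, hyperbolic manifolds, spin structures, isospectrality.}
\thanks{2020 {\it Mathematics Subject Classification.} Primary 58J53, 57R15; Secondary 20H15, 20F67.}

\begin{document}

\begin{abstract}
We find all dimensions in which the Laplace spectrum fails to detect the existence of a $\pinpm$, $\pinc$, spin or $\spinc$ structure. For spin (resp.\ $\spinc$) structures on orientable manifolds this happens exactly when $n\ge4$ (resp.\ $n\ge5$). The examples can be taken flat or hyperbolic, and they are isospectral on $p$-forms for all $p$. Moreover, every closed orientable hyperbolic manifold of dimension $n\ge 3$ with cubulated fundamental group has two isospectral finite covers, one of which is stably parallelizable, while the other retains all nonzero characteristic classes of degree less than $n$.
\end{abstract}

\maketitle

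\section*{Introduction}

A closed Riemannian manifold always carries the Laplacians $\Delta_p$ on $p$-forms. Its classical Dirac operator, on the other hand, requires a spin structure or one of the variants $\spinc$, $\pinpm$, $\pinc$, and these need not exist. D.~Webb asked whether the spectrum of the Laplacian decides if a manifold is spin (see also \cite[Remarks 7.1]{BeW}). Miatello and Podest\'a \cite[Theorem 3.2]{MP} showed that it does not. They found isospectral flat manifolds with holonomy group $\Z_2^2$ of which only one is spin, in dimensions $n\ge6$, and pairs of which only one is $\pinpm$, in dimensions $n\ge4$. Orientable manifolds of dimension at most $3$ are spin, so their theorem leaves open dimensions $4$ and $5$. It also does not cover $\pinp$ structures in dimension $3$, $\spinc$ and $\pinc$ structures, or manifolds of nonzero curvature. We have found no later work on these cases.

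In this paper we settle all of them. Our main result, Theorem \ref{main}, gives for each of the five structures the exact set of dimensions in which its existence cannot be heard. It does so for arbitrary closed manifolds, for flat manifolds and for hyperbolic manifolds. In particular, there are flat pairs and hyperbolic pairs answering Webb's question in every dimension $n\ge4$, and for $n\ge5$ the second manifold need not even be $\spinc$. All our pairs satisfy Sunada's condition, so they are isospectral on $p$-forms for every $p$.

The hyperbolic examples come from a general result proved in Section 2, Theorem \ref{covers}. Let $N$ be a closed hyperbolic $n$-manifold with cubulated fundamental group, for instance a $3$-manifold or an arithmetic manifold of simplest type. We construct isospectral finite covers $M,M'$ of $N$ such that the cohomology of $N$, with given finite coefficients, dies in $M$ in all degrees $j\ge2$ and injects into that of $M'$ in all degrees $j<n$. Neither range can be enlarged. If $N$ is orientable, then $M$ is stably parallelizable. Thus \emph{every} such $N$ that is not spin is covered by an isospectral pair with exactly one spin member. We also obtain isospectral hyperbolic $4$-manifolds, one with even and the other with odd intersection form.

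Closed hyperbolic manifolds without spin structures were first constructed by Martelli, Riolo and Slavich \cite{MRS}, and those without $\spinc$ or $\pinc$ structures by Chen \cite{Ch}. Further examples are due to Bustamante, Reyes and Riolo \cite{BRR}. These manifolds are the input for our construction. That a closed hyperbolic manifold has some stably parallelizable finite cover is a theorem of Deligne and Sullivan \cite{S1}. What we need is such a cover isospectral to one that remains far from parallelizable. The main external tools are Agol's theorem \cite{Ag} and a theorem of Shepherd \cite{Sh} on virtual retractions. Other topological differences between isospectral manifolds were found in \cite{LMR} (cohomology rings) and \cite{BP} (torsion homology).

In Section 3 we give three explicit flat pairs, of dimensions $4$, $4$ and $5$, and prove the main theorem. In the last section we observe that for spherical space forms the existence of all five structures can be heard.

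\section{Preliminaries}

Unless otherwise stated, manifolds are closed and connected. We write $\Z_m=\Z/m\Z$.

\subsubsection*{Spin and pin structures}
Let $w_i\in H^i(M;\Z_2)$ be the Stiefel--Whitney classes of $M$, and let $W_3\in H^3(M;\Z)$ be the Bockstein of $w_2$. Then (see \cite{KT}, \cite{Ch})
\[
\pinp\iff w_2=0,\qquad \pinm\iff w_2+w_1^2=0,\qquad \pinc\iff W_3=0 .
\]
The last condition says that $w_2$ is the reduction of an integral class, and it follows from either of the other two. A manifold is spin (resp.\ $\spinc$) if and only if it is orientable and $\pinp$ (resp.\ orientable and $\pinc$). The spin structures of an orientable flat manifold $\G\bs\R^n$ correspond to the homomorphisms $\varepsilon:\G\to\mathrm{Spin}(n)$ that lift the linear part $\G\to\mathrm{SO}(n)$ (see \cite[Section 1]{MP}).

\subsubsection*{Sunada pairs}
Subgroups $H,H'$ of a finite group $G$ are \emph{almost conjugate} if each conjugacy class of $G$ meets them in the same number of elements. Equivalently, $G/H$ and $G/H'$ have the same permutation character. If $G$ acts by isometries on a Riemannian manifold $X$, and $H,H'$ are almost conjugate and act freely, we call $H\bs X$, $H'\bs X$ a \emph{Sunada pair}. The two manifolds of a Sunada pair are isospectral for every natural self-adjoint elliptic operator, in particular for each $\Delta_p$ (\cite{Su}, \cite{DG}).

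\subsubsection*{Cubulated groups}
Let $N=\G\bs\Hy^n$ be a hyperbolic manifold. The group $\G$ is \emph{cubulated} if it acts properly and cocompactly on a CAT(0) cube complex. This holds if $n=3$, and also if $\G$ is arithmetic and $N$ contains a closed immersed totally geodesic hypersurface, as is the case for the groups of simplest type \cite{BW}. A subgroup of $\G$ is quasiconvex if and only if it is convex cocompact. For brevity, we call a subgroup \emph{small} if it is quasiconvex and of infinite index.

If $\G$ is cubulated, then it has the following properties, and so do its subgroups of finite index.
\begin{itemize}
\item[(C1)] Some finite cover of $N$ is homotopy equivalent to a compact special cube complex $X$ \cite[Theorem 1.1]{Ag}. The hyperplanes of $X$ are embedded and two-sided, and their fundamental groups are quasiconvex. Consider the right-angled Artin group with one generator for each hyperplane, two generators commuting when the hyperplanes meet. Recording the hyperplanes crossed by an edge path defines a local isometry from $X$ to the Salvetti complex of this group \cite{HW}.
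\item[(C2)] $\G$ is good in the sense of Serre \cite[Theorem 9]{KW}. That is, for every finite $\G$-module $R$ we have $\varinjlim H^*(A;R)\simeq H^*(\G;R)$, where $A$ runs over the finite quotients of $\G$ through which the action factors. Hence the profinite completion $\widehat\G$ has finite cohomological dimension and is torsion-free.
\item[(C3)] Let $P_1,\dots,P_r$ be quasiconvex subgroups such that, for $i\ne j$, every conjugate of $P_i$ meets $P_j$ trivially. Then there are a normal subgroup $\dot\G$ of finite index and a homomorphism $\rho:\dot\G\to P_1$ which is the identity on $\dot\G\cap P_1$ and is trivial on $\dot\G\cap gP_jg^{-1}$ for all $g\in\G$ and $j\ge2$ \cite[Theorem 1.6]{Sh}.
\end{itemize}

\section{Isospectral covers of hyperbolic manifolds.}

Throughout this section $N=\G\bs\Hy^n$ is a hyperbolic manifold, $n\ge3$, and $\G$ is cubulated. We shall construct two covers that are obtained from the same pieces of a finite cover of $N$. The first uses only pieces on which the relevant cohomology has been killed, while the second contains a piece on which all of it survives.

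We begin with the finite groups. The construction below is an instance of a classical source of almost conjugate subgroups, namely affine actions given by a class in $H^1$ that vanishes on all cyclic subgroups (compare \cite{dSL}).

\begin{lema}\label{gassmann}
Let $A$ be a nontrivial finite group. There are a finite $A$-module $V$ and two transitive actions of $G=V\rtimes A$, on sets $V_0$ and $V_1$, with the same permutation character and such that:
\begin{enumerate}
\item[(i)] $A$ fixes a point of $V_0$;
\item[(ii)] if a subgroup $B$ of $A$ fixes a point of $V_1$, then all Sylow subgroups of $B$ are cyclic.
\end{enumerate}
\end{lema}

\begin{proof}
Let $\Omega$ be the disjoint union of the sets $A/C$, where $C$ runs over the cyclic subgroups of $A$. Let $U$ be the free $\Z_{|A|}$-module with basis $\Omega$, and let $\sigma:U\to\Z_{|A|}$ be the sum of the coordinates. Put $V=V_0=\sigma^{-1}(0)$ and $V_1=\sigma^{-1}(1)$. The formula $(v,a)u=v+au$ defines transitive actions of $G$ on $V_0$ and $V_1$, and $A$ fixes $0\in V_0$.

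Each $a\in A$ fixes some basis vector $e_a\in V_1$. Translation by $e_a$ is a bijection $V_0\to V_1$ that commutes with $(v,a)$ for all $v\in V$. So the permutation characters agree.

Finally, let $Q\subset A$ be a noncyclic $p$-group. The stabilizers of the points of $\Omega$ are cyclic, so every $Q$-orbit in $\Omega$ has length divisible by $p$. Thus $\sigma(u)\in p\,\Z_{|A|}$ for every $u$ fixed by $Q$. As $p$ divides $|A|$, such a $u$ is not in $V_1$.
\end{proof}

The next lemma is stated for a generalized cohomology theory, so that it applies both to vector bundles and to ordinary cohomology classes.

\begin{lema}\label{local}
Let $\E$ be a spectrum whose homotopy groups are finitely generated and vanish outside the degrees $2,\dots,n$. Assume that $\pi_2\E$ is finite, and let $\xi\in\E^0(N)$ have finite order. Then for every sufficiently large finite quotient $A$ of $\G$ there is a class $\xi_A\in\E^0(BA)$ which pulls back to $\xi$, and which restricts to zero on every subgroup of $A$ whose Sylow subgroups are cyclic.
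\end{lema}

\begin{proof}
Suppose that $e\xi=0$, with $e\ge1$. Then $\xi$ is the Bockstein of a class in $(\E/e)^{-1}(N)$. The spectrum $\E/e$ has finitely many nonzero homotopy groups, all of them finite. By (C2) and the five lemma, applied along its Postnikov tower,
\[
\varinjlim\,(\E/e)^*(BA)\simeq(\E/e)^*(N).
\]
Hence $\xi$ is the pullback of a class $\xi_{A_0}\in\E^0(BA_0)$ for some finite quotient $A_0$. For each finite quotient $A$ lying over $A_0$, let $\xi_A$ be the pullback of $\xi_{A_0}$, and let $D_A$ be the set of $a\in A$ such that $\xi_A$ is nonzero on $B\langle a\rangle$. The sets $D_A$ form an inverse system of finite sets.

Suppose that none of them is empty, and take $(a_A)\in\varprojlim D_A\subset\widehat\G$. The procyclic group $\widehat C=\varprojlim\langle a_A\rangle$ is torsion-free by (C2), so it has cohomological dimension at most $1$. Thus $H^j(\widehat C;\pi)=0$ for $j\ge2$ and $\pi$ finite, and $H^j(\widehat C;\Z)=H^{j-1}(\widehat C;\Q/\Z)=0$ for $j\ge3$. It follows that $\varinjlim H^j(\langle a_A\rangle;\pi_j\E)=0$ for all $j$. By the Postnikov tower of $\E$, we get $\varinjlim\E^0(B\langle a_A\rangle)=0$, which contradicts $a_A\in D_A$ for all $A$. So $D_A$ is empty for all sufficiently large $A$.

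For a subgroup $B\subset A$, the group $\E^0(BB)$ is finite. By transfer, its $p$-primary part restricts injectively to a Sylow $p$-subgroup of $B$. Hence $\xi_A$ vanishes on $BB$ if the Sylow subgroups of $B$ are cyclic.
\end{proof}

We now look for a cover of $N$ with many disjoint hypersurfaces. Its degree must be prime to a given integer, and we shall obtain it from a crystallographic quotient of $\G$.

\begin{lema}\label{cryst}
Let $\G_0$ be a normal subgroup of finite index of $\G$, and let $K_1,\dots,K_r$ be small subgroups of $\G$. There is an epimorphism $\varphi:\G\to\Pi$ onto a group of affine maps of $\Q^d$, $d\ge1$, such that:
\begin{enumerate}
\item[(i)] the translations by $\Ld=\Z^d$ form a normal subgroup of finite index of $\Pi$;
\item[(ii)] $\ker\varphi\subset\G_0$, and each $\varphi(K_i)$ is finite.
\end{enumerate}
\end{lema}

\begin{proof}
Let $\mathcal X$ be a set of representatives of $\G/\G_0$ containing $1$.

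We first choose a small subgroup $K$ of $\G_0$ that contains a $\G_0$-conjugate of each group $\G_0\cap xK_ix^{-1}$, $x\in\mathcal X$. By induction it suffices to combine two small subgroups $K',K''$ of $\G_0$. Take closed half-spaces $D',D''$ whose boundaries at infinity lie in the domains of discontinuity of $K',K''$, and which are disjoint from their own nontrivial translates under $K',K''$, respectively. A high power $g$ of a suitable element of $\G_0$ maps the closure of the complement of $D''$ into the interior of $D'$. By Klein's combination theorem (see \cite{Mk}), the group $\langle K',gK''g^{-1}\rangle$ is convex cocompact with nonempty domain of discontinuity. Hence it is small.

Next we choose $\g\in\G_0$ such that $\langle\g\rangle$ is a maximal cyclic subgroup of $\G$ and no nontrivial power of $\g$ is conjugate in $\G$ into $K$. To see that $\g$ exists, we count the primitive closed geodesics of $\G_0\bs\Hy^n$ of length at most $T$. Their number grows like $e^{(n-1)T}/T$ \cite{Ma}, and at most $[\G:\G_0]$ of them lie over a given primitive closed geodesic of $N$. Those that cover their image more than once lie over geodesics of length at most $T/2$, so there are $O(e^{(n-1)T/2})$ of them. Now let $\eta\in\G$ be primitive, of length at most $T$, with a nontrivial power conjugate into $K$. After conjugation, the axis of $\eta$ lies in the convex hull of the limit set of $K$ and passes within a bounded distance of a base point $o$. Then $\eta o$ is within a bounded distance of $Ko$. Thus $\eta\in K\Phi$ for a fixed finite set $\Phi$, and $d(o,\eta o)\le T+O(1)$. The critical exponent of $K$ is less than $n-1$ \cite{S2}, so the number of such $\eta$ is $O(e^{\delta T})$ for some $\delta<n-1$. Therefore most primitive closed geodesics of $\G_0\bs\Hy^n$ give a suitable $\g$.

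The stabilizer in $\G$ of the axis of $\g$ is $\langle\g\rangle\subset\G_0$. So $K$ and the groups $\langle x\g x^{-1}\rangle$, $x\in\mathcal X$, satisfy the hypothesis of (C3) in $\G_0$. Take $P_1=\langle\g\rangle\simeq\Z$, and restrict $\rho$ to a subgroup $\G_2\subset\G_0$ that is normal and of finite index in $\G$. We obtain a homomorphism $\rho:\G_2\to\Z$ that vanishes on $\G_2\cap gK_ig^{-1}$ for all $g\in\G$ and all $i$. Furthermore, if $1\ne\g^e\in\G_2$, then
\begin{equation}\label{asym}
\rho(\g^e)\ne0,\qquad \rho(g\g^eg^{-1})=0\quad\text{for all } g\in\G\sm\G_0 .
\end{equation}

Let $J=\{u\in\G_2:\rho(gug^{-1})=0\text{ for all }g\in\G\}$. This subgroup is normal in $\G$, and $\Ld=\G_2/J$ is free abelian of finite rank $d\ge1$. Each $K_i$ has finite image in $\G/J$. By \eqref{asym}, every element of $\G\sm\G_0$ acts nontrivially on $\Ld$ by conjugation. Since $H^2(\G/\G_2;\Ld\otimes\Q)=0$, the group $\G/J$ acts by affine maps on $\Ld\otimes\Q$, with $\Ld$ acting by translations and with linear part given by conjugation. We take for $\Pi$ the image of this action.
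\end{proof}

Let us call a map $f:P\to N$ \emph{small} if $P$ is a finite connected complex and $f_*\pi_1(P)$ is contained in a small subgroup of $\G$.

\begin{prop}\label{coprime}
Let $N_0=\G_0\bs\Hy^n$ be a finite regular cover of $N$, let $k,m\ge1$, and let $f:P\to N$ be a small map. There is a finite cover $N_1\to N$, of degree prime to $m$, containing disjoint two-sided hypersurfaces $\Sigma_1,\dots,\Sigma_k$ such that:
\begin{enumerate}
\item[(i)] $N_1^\circ=N_1\sm\bigcup_j\Sigma_j$ is connected;
\item[(ii)] each map $\Sigma_j\to N$ lifts to $N_0$;
\item[(iii)] $f$ lifts to $N_1^\circ$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $h:N_*\to X$ be a homotopy equivalence as in (C1), with $N_*$ a finite cover of $N$. We claim that some hyperplane of $X$ does not separate. Suppose that all of them separate, and take a nonconstant closed edge path that lifts to a combinatorial geodesic in the universal cover. By (C1) it spells a reduced word in the Artin group. It crosses some hyperplane twice, so we may choose two crossings of one hyperplane $W$ as close together as possible. They have opposite directions. Every hyperplane crossed between them is crossed there only once, so it separates two points of $W$ and hence meets $W$. Thus the two letters cancel, a contradiction.

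Let $W$ be a nonseparating hyperplane. Its fundamental group is quasiconvex and lies in the kernel of the nonzero class in $H^1(X;\Z)$ dual to $W$, so it is small. Make $h$ transverse to $W$. Then some component $\Sigma$ of $h^{-1}(W)$ is a nonseparating two-sided hypersurface of $N_*$, and $\Sigma\to N$ is a small map. Let $c$ be a loop in $N_*$ that crosses $\Sigma$ exactly once.

Shrinking $\G_0$, we may assume that $N_0$ covers $N_*$. Apply Lemma \ref{cryst} to small subgroups carrying $\Sigma$, $c$ and $f$. Then $N_\infty=\ker\varphi\bs\Hy^n$ covers $N_0$ and is a regular cover of $N$ with group $\Pi$. The components of the preimages of $\Sigma$ and $c$ in $N_\infty$ are compact. Choose two such components $\Sigma_\infty$ and $c_\infty$ that meet, and put $Z_0=\Sigma_\infty\cup c_\infty$. All crossings have the same sign, so the intersection number of $c_\infty$ with $\Sigma_\infty$ is nonzero. Similarly, $F_0=\varphi(f_*\pi_1P)$ is finite, and $f$ lifts to an $F_0$-equivariant map $P_\infty\to N_\infty$, where $P_\infty$ is compact and $F_0\bs P_\infty=P$. Let $Y$ be the image of this map.

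Move the origin of $\Q^d$ to a fixed point of $F_0$. The stabilizer $F$ of the origin in $\Pi$ is a finite group of linear maps containing $F_0$. Choose $\ld\in\Ld$ not fixed by any nontrivial element of $F$. The vectors $s(j\ld)$, for $s\in F$ and $1\le j\le k$, are distinct and nonzero. We replace $\ld$ by a large multiple and write $\ld_j\in\Pi$ for the translation by $j\ld$. As $\Pi$ acts properly on $N_\infty$, the sets $s\ld_jZ_0$ are then pairwise disjoint and disjoint from $FY$. Let $Z$ be the union of these sets and $FY$. It is compact and $F$-invariant.

Choose $e\ge1$ such that the orbit $\Pi\cdot0$ lies in $L=\frac1e\Ld$. Then $\Pi$ preserves $L$. If $\ell$ is prime to $em$, the group $\Ld$ acts transitively on $L/\ell L$, so the stabilizer $\Pi_\ell\subset\Pi$ of $0\in L/\ell L$ has index $\ell^d$, which is prime to $m$. It contains $F$, and any given element of $\Pi\sm F$ lies outside $\Pi_\ell$ for large $\ell$. Only finitely many $g\in\Pi$ satisfy $gZ\cap Z\neq\emptyset$. Hence, for large $\ell$, the space $F\bs Z$ embeds in $N_1=\Pi_\ell\bs N_\infty$.

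In particular, the sets $\ld_jZ_0$ embed disjointly in $N_1$, away from the image of $Y$. Let $\Sigma_j$ be the image of $\ld_j\Sigma_\infty$. Then (ii) and (iii) hold. The image of $\ld_jc_\infty$ has nonzero intersection number with $\Sigma_j$ and misses the other hypersurfaces. So the classes in $H^1(N_1;\Z)$ dual to the $\Sigma_j$ are linearly independent, and (i) follows.
\end{proof}

We can now prove the general result on covers.

\begin{teo}\label{covers}
Let $N$ be a closed hyperbolic manifold of dimension $n\ge3$ with cubulated fundamental group, and let $R$ be a finite abelian group. Then $N$ has finite covers $M,M'$ that form a Sunada pair and have the following properties.
\begin{enumerate}
\item[(i)] The map $H^j(N;R)\to H^j(M;R)$ is zero for all $j\ge2$.
\item[(ii)] $TM$ is stably isomorphic to its determinant line bundle, and $w_1(M)^2=0$. In particular, $M$ is stably parallelizable if $N$ is orientable.
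\item[(iii)] The maps $H^j(N;R)\to H^j(M';R)$ and $H^j(N;\Z)\to H^j(M';\Z)$ are injective for all $j<n$.
\end{enumerate}
Moreover, the pair can be chosen so that any given small map $f:P\to N$ lifts to $M'$.
\end{teo}

\begin{proof}
The assertions about $R$ pass to direct summands. So we may assume that $R$ has $\Z_2$ and $\Z_t$ as summands, where $t$ annihilates the torsion of $H^*(N;\Z)$. Put $m=|R|$, and let $R^*$ be $\mathrm{Hom}(R,\Z_m)$ twisted by the orientation character of $N$.

\smallskip
\emph{Choice of a finite quotient.} Let $\E_0$ be the truncation of the real $K$-theory spectrum to the degrees $2,\dots,n$. For a complex $Y$ of dimension at most $n$, the group $\E_0^0(Y)=[Y,B\mathrm{SO}]$ consists of the orientable classes in $\widetilde{KO}(Y)$. Consider
\[
\xi_0=[TN]-[\det TN]-(n-1)\in\E_0^0(N).
\]
The real Pontryagin classes of a manifold of constant curvature vanish, so $\xi_0$ has finite order. Let $\E$ be the wedge of $\E_0$ with one Eilenberg--MacLane spectrum $\Sigma^jHR$ for each element of $H^j(N;R)$, $2\le j\le n$. Let $\xi\in\E^0(N)$ have as its components $\xi_0$ and all these elements. To prove (i) and (ii), it suffices to show that $\xi$ vanishes on $M$.

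Choose a nontrivial finite quotient $A=\G/\G_0$ for which Lemma \ref{local} gives a class $\xi_A$. By (C2) we may take $A$ so large that, in addition,
\begin{equation}\label{deep}
H^i(N;R^*)\to H^i(N_0;R^*)\ \text{ is zero for all } i>0,
\end{equation}
where $N_0=\G_0\bs\Hy^n$.

\smallskip
\emph{Construction of the pair.} Take $G=V\rtimes A$, $V_0$ and $V_1$ from Lemma \ref{gassmann}. Apply Proposition \ref{coprime} with $k=|A||V|$ and with $m|A|$ in place of $m$. The degree of $N_1\to N$ is prime to $|A|$, so the natural map $\alpha:\pi_1(N_1)\to A$ is onto.

By van Kampen's theorem, $\pi_1(N_1)$ is obtained from $\pi_1(N_1^\circ)$ by adding generators $\tau_1,\dots,\tau_k$ and relations $\tau_ju\tau_j^{-1}=u'$. Here $u$ and $u'$ are obtained by pushing a loop in $\Sigma_j$ to its two sides. Proposition \ref{coprime}(ii) gives $\alpha(u)=\alpha(u')=1$. Hence there is a homomorphism
\[
\psi:\pi_1(N_1)\to A*\langle s_1\rangle*\dots*\langle s_k\rangle=:\widetilde A ,\qquad \langle s_j\rangle\simeq\Z,
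\]
that equals $\alpha$ on $\pi_1(N_1^\circ)$ and sends $\tau_j$ to $s_j$. Define $\theta:\widetilde A\to G$ to be the identity on $A$, with $\theta(s_j)=(v_j,\alpha(\tau_j))$ for some $v_j\in V$. Whatever the $v_j$ are, the composition of $\theta\psi$ with the projection $G\to A$ is $\alpha$.

At least $|V|$ of the elements $\alpha(\tau_j)$ are equal. We let the corresponding $v_j$ run through all of $V$, and choose the others arbitrarily. For two of these indices, $\theta\psi(\tau_i\tau_j^{-1})=(v_i-v_j,1)$. Thus the image of $\theta\psi$ contains $V$, and $\theta\psi$ is onto. Let $M$ and $M'$ be the covers of $N_1$ associated with the actions of $\pi_1(N_1)$ on $V_1$ and $V_0$, respectively. By Lemma \ref{gassmann} they are connected and form a Sunada pair.

\smallskip
\emph{The cover $M$.} Let $\Delta\subset\widetilde A$ be the stabilizer of a point of $V_1$. The map $M\to N\to BA$ factors, up to homotopy, through $B\Delta$. By the Kurosh subgroup theorem, $\Delta$ is the free product of a free group and finitely many groups $wBw^{-1}$, where $w\in\widetilde A$ and $B\subset A$ fixes a point of $V_1$. So $B\Delta$ is a wedge of circles and spaces $BB$. On each $BB$ the map to $BA$ is induced by the inclusion, up to conjugation. By Lemmas \ref{gassmann}(ii) and \ref{local}, the class $\xi_A$ vanishes on each $BB$. It also vanishes on the circles, because $\pi_0\E=\pi_1\E=0$. Therefore $\xi_A$ vanishes on $B\Delta$, and $\xi$ vanishes on $M$.

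\smallskip
\emph{The cover $M'$.} The group $\pi_1(N_1^\circ)$ acts on $V_0$ through $A$, which has a fixed point. Hence the inclusion $N_1^\circ\subset N_1$ lifts to $M'$, and so does $f$.

Let $0\ne x\in H^j(N;R)$ with $j<n$. By Poincar\'e duality there is $y\in H^{n-j}(N;R^*)$ with $x\cup y\neq0$ in the top cohomology of $N$ with twisted $\Z_m$ coefficients. This product remains nonzero on $N_1$, whose degree is prime to $m$. By \eqref{deep} and Proposition \ref{coprime}(ii), the class $y$ vanishes on a tubular neighborhood $U$ of $\bigcup_i\Sigma_i$. If $x$ vanished on $N_1^\circ$, then $x\cup y$ would vanish on $N_1^\circ\cup U=N_1$. So $x$ is nonzero on $N_1^\circ$, and hence on $M'$.

Finally, let $0\ne x\in H^j(N;\Z)$ with $j<n$. If $x$ has infinite order, it survives in every finite cover. If $x$ has finite order, it is not divisible by $t$. Its reduction in $H^j(N;\Z_t)$ is then nonzero and survives in $M'$.
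\end{proof}

\begin{coro}\label{every}
Let $N$ be as in Theorem \ref{covers}. There is a Sunada pair $M,M'$ of finite covers of $N$ such that $M$ is $\pinp$, $\pinm$ and $\pinc$, whereas $M'$ admits one of these structures only if $N$ does. If $N$ is orientable, the same holds for spin and $\spinc$ structures.
\end{coro}

\begin{proof}
Take $R=\Z_2$. By (ii), $w_2(M)=w_1(M)^2=0$. By (iii), each of the classes $w_2$, $w_2+w_1^2$ and $W_3$ is nonzero on $M'$ if it is nonzero on $N$. For $W_3$ we use that this class is zero when $n=3$.
\end{proof}

\begin{coro}\label{forms}
There is a Sunada pair of oriented hyperbolic $4$-manifolds such that one has even and the other has odd intersection form.
\end{coro}

\begin{proof}
In \cite{MRS} there is an oriented arithmetic hyperbolic $4$-manifold $N$ of simplest type containing an embedded oriented surface $S$ with $S\cdot S=1$ and with geometrically finite fundamental group. The inclusion of $S$ is a small map, so we may choose the pair of Theorem \ref{covers} so that it lifts to $M'$. The lift is an embedded surface with the same normal bundle, and hence $M'$ has odd form. The form of $M$ is even, since $M$ is spin.
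\end{proof}

\begin{rem}
The ranges in Theorem \ref{covers}(i) and (iii) cannot be enlarged. If $M,M'$ come from almost conjugate subgroups of a group of deck transformations, then each element of $\pi_1(M)$ is conjugate in $\G$ to an element of $\pi_1(M')$, and conversely. So the two maps on $H^1(N;R)$ have the same kernel. If $N$ is orientable, the two maps on $H^n(N;R)$ are both multiplication by the common degree.
\end{rem}

\begin{rem}
The theorem applies equally to other characteristic classes. For example, for each $n\ge8$ there are orientable arithmetic $N$ with $p_1(N)\neq0$, built from pieces with totally geodesic faces \cite[Theorem B]{BRR}. Then $M$ is stably parallelizable and $p_1(M')\ne0$.

We have not been able to remove the hypothesis that $\G$ is cubulated. This does not affect the main theorem below.
\end{rem}

\section{Spin structures on some isospectral pairs.}

We now turn to flat manifolds. Consider the Klein four-group of isometries of $\R/\Z$ consisting of the identity, which we denote by $0$, and
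\[
t(u)=u+\tfrac12,\qquad r(u)=-u,\qquad s(u)=-u+\tfrac12 .
\]
A word of length $n$ in the letters $0,t,r,s$ acts coordinatewise on $T^n=\R^n/\Z^n$. A group $C$ of such words acts freely if and only if each nontrivial word contains a $t$. In this case $C\bs T^n$ is a flat manifold. This way of coding flat manifolds is familiar from the study of Hantzsche--Wendt manifolds (see \cite{LPS}). We allow $C$ to contain translations, so the resulting groups need not be of diagonal type, as the examples in \cite[Section 3]{MP} are.

The \emph{type} of a word is the pair $(i,j)$, where $i$ letters are equal to $t$ and $j$ letters lie in $\{r,s\}$. Let $G$ be the finite group of isometries of $T^n$ generated by the permutations of the coordinates and by the maps $u\mapsto-u$ and $u\mapsto u+\frac14$ in each coordinate. Translation by $\frac14$ conjugates $r$ to $s$, so words of the same type are conjugate in $G$. Therefore two freely acting groups with the same number of words of each type give a Sunada pair. This is the argument behind the Sunada numbers of Miatello and Rossetti \cite{MR}.

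Write the $i$-th letter of a word in $C$ as $u\mapsto(-1)^{\beta_i}u+\alpha_i/2$. Then $\alpha_i$ and $\beta_i$ are homomorphisms $C\to\Z_2$, which we view as classes in $H^1(C\bs T^n;\Z_2)$. The tangent bundle is the sum of the line bundles defined by the $\beta_i$. We have
\begin{equation}\label{sw}
w(C\bs T^n)=\prod_{i=1}^n(1+\beta_i),\qquad \alpha_i(\alpha_i+\beta_i)=0\quad(1\le i\le n).
\end{equation}
To check the second relation, note that the fundamental group acts on the $i$-th coordinate line through the group $\Z_2*\Z_2$ generated by $u\mapsto-u$ and $u\mapsto\frac12-u$. The classes $\alpha_i$ and $\alpha_i+\beta_i$ come from this group, and each of them vanishes on one of the two free factors.

Table 1 lists the nontrivial words of four groups, each isomorphic to $\Z_2^3$ with generators $a,b,c$. We define two more groups $C_3,C_3'$, acting on $T^5$, by appending the letter $r$ to each of the generators $a,b,c$ of $C_2,C_2'$. Let $M_i$ and $M_i'$ be the quotients by $C_i$ and $C_i'$, for $1\le i\le3$.

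\begin{center}
\medskip
{\sc Table 1}

\medskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||c|c|c||c|c|c|c|}
\hline
 & $a$ & $b$ & $c$ & $ab$ & $ac$ & $bc$ & $abc$\\ \hline\hline
$C_1$ & $0tt0$ & $0rrt$ & $t0rr$ & $0sst$ & $ttsr$ & $tr0s$ & $tsts$\\ \hline
$C_1'$ & $tt00$ & $0tsr$ & $0rts$ & $t0sr$ & $tsts$ & $0srt$ & $trrt$\\ \hline\hline
$C_2$ & $r0tt$ & $tr00$ & $0tr0$ & $srtt$ & $rtst$ & $tsr0$ & $ssst$\\ \hline
$C_2'$ & $r00t$ & $trt0$ & $0tr0$ & $srtt$ & $rtrt$ & $tss0$ & $ssst$\\ \hline
\end{tabular}
\medskip
\end{center}

\begin{prop}\label{flat}
Each of the pairs $M_i,M_i'$ is a Sunada pair of flat manifolds. Furthermore:
\begin{enumerate}
\item[(i)] $M_1,M_1'$ are orientable $4$-manifolds with holonomy group $\Z_2^2$. The first is spin and the second is not.
\item[(ii)] $M_2,M_2'$ are $4$-manifolds with holonomy group $\Z_2^3$. The first is $\pinm$ and the second is not $\pinc$.
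\item[(iii)] $M_3,M_3'$ are orientable $5$-manifolds with holonomy group $\Z_2^3$. The first is spin and the second is not $\spinc$.
\end{enumerate}
\end{prop}

\begin{proof}
Every word in Table 1 contains a $t$. Each of $C_1,C_1'$ has one word of type $(2,0)$, four of type $(1,2)$ and two of type $(2,2)$. Each of $C_2,C_2'$ has two words of type $(1,1)$, two of type $(2,2)$, and one of each of the types $(2,1)$, $(1,2)$, $(1,3)$. Passing to $C_3,C_3'$ changes the type $(i,j)$ to $(i,j+1)$ when $j$ is odd, and leaves it unchanged when $j$ is even. This gives the Sunada condition and the assertions on orientability. The holonomy groups are read off from the table.

In each case we let $x,y,z$ be the basis dual to $a,b,c$.

(i) For $C_1$ we have $\alpha=(z,x,x,y)$ and $\beta=(0,y,y+z,z)$. By \eqref{sw}, $w_2=y^2+yz+z^2$. The relations for $i=1$ and $i=4$ are $z^2=0$ and $y^2+yz=0$. Hence $M_1$ is spin.

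For $M_1'$ we apply condition $(\varepsilon_1)$ of \cite[Section 2]{MP}. The words $t0sr$, $0rts$ and $tsts$ lift to elements of $\pi_1(M_1')$ whose squares are the translations by $e_1$, $e_3$ and $e_1+e_3$. The linear part of each is a rotation by $\pi$ in a plane, whose preimages in $\mathrm{Spin}(4)$ have square $-1$. A spin structure $\varepsilon$ would therefore take the value $-1$ on all three translations. This is impossible, since the third is the product of the first two.

(ii) For both groups $\beta=(x,y,z,0)$, so $w_1=x+y+z$ and $w_2=xy+yz+xz$. For $C_2$ we have $\alpha=(y,z,x,x)$, and \eqref{sw} gives
\begin{equation}\label{pinrel}
w_2+w_1^2=y(y+x)+z(z+y)+x(x+z)=0 .
\end{equation}
Thus $M_2$ is $\pinm$.

The characters $\beta_i$ are distinct, so $M_2'$ has no nonzero parallel $2$-form and $H^2(M_2';\Z)$ is finite. The words $a=r00t$ and $c=0tr0$ lift to the commuting isometries
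\[
u\mapsto(-u_1,u_2,u_3,u_4+\tfrac12),\qquad u\mapsto(u_1,u_2+\tfrac12,-u_3,u_4)
\]
of $\R^4$. These define a map $T^2\to M_2'$ under which $x,z$ pull back to a basis of $H^1(T^2;\Z_2)$ and $y$ pulls back to zero. So $w_2$ pulls back to $xz\ne0$. Every class in the finite group $H^2(M_2';\Z)$ pulls back to zero in $H^2(T^2;\Z)\simeq\Z$. Therefore $w_2$ has no integral lift.

(iii) Now $\beta=(x,y,z,0,x+y+z)$ and $w_2=xy+yz+xz+(x+y+z)^2$. The computation \eqref{pinrel} shows that $w_2(M_3)=0$. For $M_3'$, the five characters are again distinct. The two isometries above still commute when both are extended by $u_5\mapsto-u_5$. On the resulting torus, $w_2$ becomes $xz+(x+z)^2=xz\ne0$. As before, $w_2(M_3')$ has no integral lift.
\end{proof}

We now have all the examples needed for the main result.

\begin{teo}\label{main}
Choose a structure and a class of closed Riemannian manifolds in the following table, and let $n_0$ be the corresponding entry. In the last two columns only orientable manifolds are considered.
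\begin{center}
\medskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{||l||c|c|c||c|c||}
\hline
 & $\pinp$ & $\pinm$ & $\pinc$ & {\rm spin} & $\spinc$\\ \hline
{\rm all manifolds} & $3$ & $4$ & $4$ & $4$ & $5$\\ \hline
{\rm flat manifolds} & $4$ & $4$ & $4$ & $4$ & $5$\\ \hline
{\rm hyperbolic manifolds} & $3$ & $4$ & $4$ & $4$ & $5$\\ \hline
\end{tabular}
\medskip
\end{center}
\begin{enumerate}
\item[(i)] For every $n\ge n_0$ the class contains a Sunada pair of $n$-manifolds, exactly one of which admits the structure. In particular, they are isospectral on $p$-forms for $0\le p\le n$.
\item[(ii)] If $n<n_0$ and two $n$-manifolds in the class are isospectral on functions, then either both admit the structure or neither does.
\end{enumerate}
\end{teo}

\begin{proof}
(i) Taking the product with a flat torus preserves Sunada pairs, and it preserves both the existence and the nonexistence of each structure. So the flat row follows from Proposition \ref{flat}. We use $M_1,M_1'$ for spin and $\pinpm$, the pair $M_2,M_2'$ for $\pinc$, and $M_3,M_3'$ for $\spinc$.

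For the hyperbolic row, by Corollary \ref{every} we only need one manifold with cubulated fundamental group that lacks the structure. The following manifolds are all arithmetic of simplest type. For each $n\ge4$ there is an orientable hyperbolic $n$-manifold that is not spin \cite{MRS}, and hence not $\pinpm$. Chen \cite[Section 3]{Ch} constructs a hyperbolic $3$-manifold with $w_2\neq0$, a hyperbolic $4$-manifold that is not $\pinc$, and for each $n\ge5$ an orientable hyperbolic $n$-manifold that is not $\spinc$, and hence not $\pinc$. This covers all cases. The first row follows from the third.

(ii) For $n\le3$ the Wu class $w_2+w_1^2$ vanishes. So every manifold of such dimension is $\pinm$ and $\pinc$, and it is spin if it is orientable. Every orientable $4$-manifold is $\spinc$ \cite{HH}. It remains to consider $\pinp$ structures.

A circle is $\pinp$. A surface is $\pinp$ if and only if its Euler characteristic is even, and the Euler characteristic of a surface is determined by the heat trace. Finally, Rossetti and Conway \cite{RC} proved that, up to scale, there is only one pair of nonisometric isospectral flat $3$-manifolds, namely the pair Tetra and Didi of \cite{DR}. Both are orientable, so both are $\pinp$.
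\end{proof}

\begin{rem}
The pair $M_1,M_1'$ is also minimal with respect to the order of the holonomy group. An orientable flat manifold with holonomy of odd order is spin, and so is one with holonomy group $\Z_2$ \cite[Proposition 4.2]{MP}. The manifold $M_1$ is parallelizable, being a spin $4$-manifold with zero Euler characteristic and signature. Only three of the $27$ orientable flat $4$-manifolds fail to be spin \cite{PS}, and $M_1'$ is one of them.
\end{rem}

\section{Spin structures on spherical space forms.}

To complete the picture in constant curvature, we show that no examples of the above kind exist among spherical space forms. The argument is standard, and we include it because it is short.

\begin{prop}
Two spherical space forms that are isospectral on functions admit the same structures among $\pinpm$, $\pinc$, spin and $\spinc$.
\end{prop}

\begin{proof}
Let $M=\G\bs S^n$, with $n\ge2$. The first two heat coefficients determine the dimension, the volume and the curvature, and hence the order of $\G$. If $n$ is even, this order determines whether $M$ is $S^n$ or $\R P^n$.

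Let $n$ be odd, so that $M$ is orientable. The classes $w_2$ and $W_3$ have order at most $2$, so their vanishing can be tested on the cover $Q\bs S^n$, where $Q$ is a Sylow $2$-subgroup of $\G$. The tangent bundle of this cover is stably the flat bundle associated with $Q\subset\mathrm{SO}(n+1)$. As $Q$ acts freely, it is trivial, cyclic or generalized quaternion.

If $Q$ is trivial, then $M$ is spin. If $Q$ is generalized quaternion, the representation is a sum of representations into $\mathrm{SU}(2)$, so $n\equiv3\pmod4$ and $M$ is spin. If $Q$ is cyclic and nontrivial, the representation is a sum of $(n+1)/2$ faithful complex characters. Then $W_3=0$, and $w_2$ is $(n+1)/2$ times the nonzero element of $H^2(Q\bs S^n;\Z_2)$.

Thus $M$ is always $\spinc$, and it is spin if and only if $n\equiv3\pmod4$ or $|\G|$ is odd. Both conditions are determined by the spectrum.
\end{proof}

\end{document}
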